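\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\lift}[1]{\mathrel{\overline{T}{#1}}}
\newcommand{\VT}{V_T}
\newcommand{\nb}{\nabla}
\newcommand{\bv}{{\textstyle\bigvee}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\Spec}{Spec}

\title{Covering properties of generalized powerlocales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Venema, Vickers and Vosmaer associate with a suitable set functor $T$ an endofunctor $\VT$ on frames. They prove that it preserves compact zero-dimensional frames if $T$ preserves finite sets. We determine what happens without these hypotheses.

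For every $T$, the functor $\VT$ preserves paracompactness of regular frames. If $T$ is not constant and $L$ is an infinite regular frame of Lindel\"of degree $\ell(L)$, then $\VT L$ has Lindel\"of degree exactly $\ell(L)\cdot|T\omega|$. Without regularity there is no such bound, unless $T$ is of the form $A+B\times\mathrm{Id}$. Paracompactness is preserved without regularity if and only if the maps $Tn\to T1$ are finite-to-one. The same condition is equivalent to preservation of proper maps, to preservation of local compactness, and to spatiality of $\VT L$ for all compact regular $L$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how the generalized powerlocale construction of \citet{VVV} acts on the basic covering properties of frames.

\subsection{Powerlocales and compactness}
The Vietoris powerlocale of \citet{J85} is the point-free version of the hyperspace of compact subsets. It preserves regularity, zero-dimensionality, compactness and local compactness. Using the coalgebraic cover modality $\nb$, \citet{VVV} placed it in a family of constructions $\VT$, one for each standard, finitary set functor $T$ that preserves weak pullbacks. Johnstone's construction belongs to the finite power set functor.

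They show that $\VT$ always preserves regularity and zero-dimensionality. Their final theorem states that \emph{if $T$ preserves finite sets and $L$ is a compact zero-dimensional frame, then so is $\VT L$}. They conjecture that compactness alone is preserved by such functors, and they ask about a counterpart of $\VT$ on compact Hausdorff spaces. The hypothesis on $T$ excludes lists, multisets and probability distributions. For these functors compactness is lost, and the theorem gives no information on the covers of $\VT L$.

\subsection{Covering properties in point-free topology}
For spaces, properties weaker than compactness pass badly to hyperspaces. The sum of two Sorgenfrey lines is regular and Lindel\"of, but its hyperspace contains a closed copy of the Sorgenfrey plane and is not even normal.

Products suggest that locales behave better. Among regular locales, paracompactness is productive \citep{Isbell}, and so is the Lindel\"of property \citep{DS77}. \citet{Hohti} explains such results by generating the covers of a localic product from those of its factors, through the locally fine construction of \citet{GI}. Since $\VT$ is the localic square when $T=\mathrm{Id}\times\mathrm{Id}$, these are the closest precedents for our results.

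\subsection{Contribution}
We obtain three groups of results. Say that $T$ has \emph{finite fibres} if $Tn\to T1$ is finite-to-one for every finite $n$.

First, for \emph{every} $T$, the functor $\VT$ preserves paracompactness and ultraparacompactness of regular frames (Theorem~\ref{t:para}). Compact zero-dimensional frames are the regular frames in which every cover is refined by a finite partition. So the theorem of Venema, Vickers and Vosmaer remains true if one deletes both the finiteness of the partitions and the finiteness hypothesis on $T$.

Second, we find the exact size of subcovers. Let $T$ be non-constant, $L$ an infinite regular frame and $\kappa$ a regular cardinal. Then $\VT L$ is $\kappa$-compact if and only if $L$ is $\kappa$-compact and $|Tn|<\kappa$ for all finite $n$ (Theorem~\ref{t:kappa}). In terms of Lindel\"of degrees,
\[ \ell(\VT L)=\ell(L)\cdot|T\omega| . \]
We also decide when the regularity of $L$ or of $\kappa$ can be dropped (Theorem~\ref{t:class}). Apart from trivial functors, singular cardinals always fail, and $\omega$ is the only cardinal at which no separation axiom is needed. In fact $\VT L$ can have arbitrarily large Lindel\"of degree when $L$ is the topology of a $\sigma$-compact Hausdorff space.

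Third, $\VT$ preserves paracompactness of \emph{arbitrary} frames if and only if $T$ has finite fibres. This condition is also equivalent to preservation of proper maps, to preservation of local compactness, and to spatiality of $\VT L$ for all compact regular $L$ (Theorem~\ref{t:fibres}). The compactness conjecture is the special case of proper maps into a point. The statement on spatiality identifies the functors for which $\VT$ sends compact Hausdorff spaces to spaces.

The main tool is Theorem~\ref{t:cover}, which says that the covers of $\VT L$ are generated, in the sense of Ginsburg and Isbell, by covers lifted from $L$.

\medskip
\paragraph{\textit{Overview}}
Section~\ref{s:prelim} collects definitions and the facts we quote. Section~\ref{s:covers} proves the theorem on covers, and Section~\ref{s:pres} contains the preservation results and their converses. Section~\ref{s:future} lists two open problems.

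\section{Preliminaries}\label{s:prelim}

We work in ZFC. We write $n=\{0,\dots,n-1\}$, $PX$ for the power set of a set $X$, and $\cO X$ for the frame of opens of a space $X$.

\subsection{Set functors and relation lifting}
Throughout, $T$ is a set functor that is standard (it preserves inclusions), is finitary, and preserves weak pullbacks. Each $\alpha\in TX$ has a \emph{base} $\Base\alpha$, the least finite $B\subseteq X$ with $\alpha\in TB$. For $R\subseteq X\times Y$ we write $\alpha\lift{R}\beta$ if some $\rho\in TR$ is sent to $\alpha$ and $\beta$ by the two projections.

\begin{fact}[{\citealp[\S2.3]{VVV}}]\label{f:lift}
\leavevmode
\begin{enumerate}
\item The operation $\overline T$ is monotone, and commutes with composition, converse and restriction to subsets. It sends the graph of $f$ to the graph of $Tf$.
\item We have $\Base(Tf(\alpha))=f[\Base\alpha]$. If $\alpha\lift{R}\beta$, then each element of $\Base\alpha$ is $R$-related to an element of $\Base\beta$, and conversely.
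\end{enumerate}
\end{fact}

The words ``by lifting'' refer to part~(1). The \emph{lifted members} of $\Phi\in TPX$ are the $\beta\in TX$ with $\beta\lift{\in}\Phi$. The \emph{type} of $\alpha\in TX$ is its image in $T1$. Elements related by a lifted relation have the same type.

\begin{definition}
The functor $T$ has \emph{finite fibres} if, for each finite $n$, the set $Tn$ has only finitely many elements of each type. It is \emph{constant} if all bases are empty, and \emph{affine} if all bases have at most one element.
\end{definition}

Functors that preserve finite sets have finite fibres, as do the list and multiset functors. The distribution functor does not. The affine functors are those of the form $A+B\times\mathrm{Id}$. By Fact~\ref{f:lift}(2), a non-constant $T$ has an element of $T1$ with base $1$, and a non-affine $T$ has an element of $T2$ with base $2$.

\subsection{Frames and their covers}
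In a frame we write $a^*$ for the pseudocomplement, $a\between b$ (``$a$ meets $b$'') for $a\wedge b\ne0$, and $b\prec a$ for $b^*\vee a=1$. A frame is \emph{regular} if $a=\bv\{b\mid b\prec a\}$ for all $a$. It is \emph{locally compact} if the same holds for the way-below relation $\ll$. Compact regular frames are locally compact, and locally compact frames are spatial \citep[Chapter VII]{J82}. A frame homomorphism $f$ is \emph{proper} if its right adjoint $f_*$ preserves directed joins and satisfies $f_*(a\vee f(b))=f_*(a)\vee b$ \citep{Vermeulen}. The coproduct $L\otimes M$ of two frames is their tensor product as suplattices \citep{JT}.

A \emph{cover} is a subset with join $1$. A cover $C$ is a \emph{refinement} of a cover $E$ if every nonzero member of $C$ lies below a member of $E$. It is a \emph{star-refinement} of $E$ if $\{Cc\mid c\in C\}$ refines $E$, where $Cx=\bv\{c\in C\mid c\between x\}$. A \emph{partition} is a cover whose members are pairwise disjoint. A set $C$ is \emph{locally finite} if there is a cover, called a \emph{witness}, each member of which meets only finitely many members of $C$. A countable union of such sets is \emph{$\sigma$-locally finite}.

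A frame is \emph{paracompact} if every cover has a locally finite refinement, and \emph{ultraparacompact} if every cover is refined by a partition. For an infinite cardinal $\kappa$, it is \emph{$\kappa$-compact} if every cover has a subcover of size less than $\kappa$. These notions include no separation axiom. The \emph{Lindel\"of degree} $\ell(L)$ is the least infinite $\lambda$ such that $L$ is $\lambda^+$-compact.

\begin{fact}[{\citealp{DS75,Sun,PU}}]\label{f:para}
For a regular frame the following are equivalent: it is paracompact; every cover has a star-refinement; every cover has a $\sigma$-locally finite refinement.
\end{fact}

The next definition is a point-free form of a notion studied for spaces by \citet{Jankovic} and \citet{Kovar}.

\begin{definition}
A frame is \emph{$\theta$-regular} if, for every directed cover $D$, the set $\{u\mid u\prec d\text{ for some }d\in D\}$ is a cover.
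\end{definition}

Regular frames are $\theta$-regular. So are paracompact frames, and in particular compact ones: if $C$ is a cover and $u$ meets only the members $c_1,\dots,c_m$ of $C$, then $u\prec c_1\vee\dots\vee c_m$.

\subsection{The $T$-powerlocale}
For a frame $L$, the frame $\VT L$ has generators $\nb\alpha$, for $\alpha\in TL$, and the following relations \citep[\S3.1]{VVV}:
\[
\begin{array}{lll}
(\nb1)&\nb\alpha\le\nb\beta&(\alpha\lift{\le}\beta),\\[2pt]
(\nb2')&\bw_{\gamma\in\Gamma}\nb\gamma\le\bv\{\nb\alpha\mid\alpha\lift{\le}\gamma\text{ for all }\gamma\in\Gamma\}&(\Gamma\subseteq TL\text{ finite}),\\[2pt]
(\nb3)&\nb\,T\bv(\Phi)\le\bv\{\nb\beta\mid\beta\lift{\in}\Phi\}&(\Phi\in TPL).
\end{array}
\]
We put $\nb\Gamma=\{\nb\gamma\mid\gamma\in\Gamma\}$.

\begin{fact}[{\citealp[\S\S3.2, 3.4, 3.5, 4.2]{VVV}}]\label{f:VT}
\leavevmode
\begin{enumerate}
\item $\VT$ is a functor on frames, with $\VT f(\nb\alpha)=\nb\,Tf(\alpha)$.
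\item As a suplattice, $\VT L$ is presented by the same generators subject to $(\nb1)$ and $(\nb3)$. In particular every element is a join of generators.
\item If $0\in\Base\alpha$, then $\nb\alpha=0$. If $U$ is a cover of $L$, then $\nb TU$ is a cover of $\VT L$. If $U$ is a partition, then $\nb\alpha\wedge\nb\beta=0$ for distinct $\alpha,\beta\in TU$.
\item If $L$ is regular, then so is $\VT L$.
\end{enumerate}
\end{fact}

We call $\nb TU$ a \emph{lifted cover}. By (3) we may always discard $0$ from $U$. By lifting, if $U'$ refines $U$, then $\nb TU'$ refines $\nb TU$.

\section{Covers of the $T$-powerlocale}\label{s:covers}

In \S\ref{ss:basic} we draw some consequences of the suplattice presentation. In \S\ref{ss:finite} we prove an induction principle that we shall use in the absence of regularity. The theorem on covers follows in \S\ref{ss:cover}.

\subsection{Basic properties}\label{ss:basic}
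We often use $(\nb3)$ in the following form. Let $\sigma\in TI$, $a\in L^I$ and $R\subseteq L\times I$, and suppose that $a_i\le\bv\{b\mid b\mathrel{R}i\}$ for all $i\in I$. Then
\begin{equation}\label{e:split}
\nb\,Ta(\sigma)\le\bv\{\nb\beta\mid\beta\lift{R}\sigma\}.
\end{equation}
To see this, apply $(\nb1)$ and $(\nb3)$ with $\Phi=Th(\sigma)$, where $h(i)=\{b\mid b\mathrel{R}i\}$.

Call $S\subseteq TL$ \emph{saturated} if it is downward closed for $\lift{\le}$, and contains $T\bv(\Phi)$ whenever it contains all lifted members of $\Phi$.

\begin{lemma}\label{l:sat}
If $S$ is saturated and $\nb\alpha\le\bv\nb S$, then $\alpha\in S$.
\end{lemma}

\begin{proof}
The map $TL\to\{0<1\}$ that vanishes exactly on $S$ respects $(\nb1)$ and $(\nb3)$. By Fact~\ref{f:VT}(2) it extends to a join-preserving map on $\VT L$.
\end{proof}

\begin{lemma}\label{l:basic}
Let $L$ be a frame and $\alpha,\beta\in TL$.
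\begin{enumerate}
\item If $0\notin\Base\alpha$, then $\nb\alpha\ne0$.
\item If $\nb\alpha\between\nb\beta$, then $\alpha\lift{\between}\beta$.
\item For finite $I$ and $\sigma\in TI$, the map $L^I\to\VT L$, $a\mapsto\nb\,Ta(\sigma)$, preserves directed joins.
\item Suppose that $L$ is finite and $\Base\beta$ consists of join-irreducibles. If $\nb\beta\le\bv\nb\Gamma$, then $\beta\lift{\le}\gamma$ for some $\gamma\in\Gamma$. In particular $\nb\beta$ is completely join-prime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to see that $S=\{\alpha\mid0\in\Base\alpha\}$ is saturated. It is downward closed by Fact~\ref{f:lift}(2). If $T\bv(\Phi)\notin S$, choose a nonzero $s(A)\in A$ for each $A\in\Base\Phi$. Then $Ts(\Phi)$ is a lifted member of $\Phi$ outside $S$.

(2) By $(\nb2')$, $\alpha$ and $\beta$ have a common lower bound $\delta$ with $\nb\delta\ne0$, so that $\delta\in T(L\setminus\{0\})$. Now lift the fact that two elements with a nonzero common lower bound meet.

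(3) The map is monotone by $(\nb1)$. Let $a$ be the join of a directed family $(a^k)$, and let $b\mathrel{R}i$ mean that $b=a^k_i$ for some $k$. Suppose $\beta\lift{R}\sigma$. A single $k$ satisfies $b\le a_i^k$ for the finitely many pairs $(b,i)\in R$ with $b\in\Base\beta$. Hence $\beta\lift{\le}Ta^k(\sigma)$, and \eqref{e:split} gives the claim.

(4) A join-irreducible below $\bv A$ lies below a member of $A$. By lifting, the set of $\alpha$ for which $\beta\lift{\le}\alpha$ fails is saturated. It does not contain $\beta$, so it cannot include $\Gamma$.
\end{proof}

For $t\in T1$, the elements of type $t$ form a subfunctor $T_t$, which satisfies our standing assumptions. Each instance of $(\nb1)$ or $(\nb3)$ involves only one type, and coproducts of suplattices are products. Hence, naturally in $L$,
\begin{equation}\label{e:types}
\VT L\cong\prod_{t\in T1}V_{T_t}L .
\end{equation}
The factor at $t$ is ${\downarrow}u_t$, where $u_t$ is the generator given by the element of $T\{1\}$ of type $t$. If $T$ has finite fibres, then every $T_t$ preserves finite sets.

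\subsection{Finite joins of generators}\label{ss:finite}
In this subsection $T$ preserves finite sets. Let $\Spec L$ be the set of all prime filters of the lattice $L$. For $\alpha\in TL$ and $\Gamma\subseteq TL$ put
\[ [\alpha]=\{\xi\in T\Spec L\mid\alpha\lift{\in}\xi\},\qquad[\Gamma]=\bigcup_{\gamma\in\Gamma}[\gamma]. \]
Note that $\alpha\lift{\le}\beta$ implies $[\alpha]\subseteq[\beta]$. Let $K_L$ consist of the sets $[\Gamma]$ with $\Gamma$ finite. Its largest member is $\top=T\Spec L=[T\{1\}]$.

\begin{lemma}\label{l:finite}
\leavevmode
\begin{enumerate}
\item Let $D$ be a finite sublattice of $L$ containing $0$ and $1$, with set of join-irreducibles $J$. If $\beta\in TJ$, $\Gamma\subseteq TD$ and $[\beta]\subseteq[\Gamma]$, then $\beta\lift{\le}\gamma$ for some $\gamma\in\Gamma$.
\item The rule $e([\Gamma])=\bv\nb\Gamma$, for finite $\Gamma$, defines a map $e\colon K_L\to\VT L$ that preserves finite joins.
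\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\in J$, the prime filter theorem gives $p(j)\in\Spec L$ such that $d\in p(j)\Leftrightarrow j\le d$ for all $d\in D$. Then $Tp(\beta)\in[\beta]$, so $Tp(\beta)\in[\gamma]$ for some $\gamma\in\Gamma$. By lifting, $\beta\lift{\le}\gamma$.

(2) It suffices to show that $[\alpha]\subseteq[\Gamma]$ implies $\nb\alpha\le\bv\nb\Gamma$. Choose $D$ as in (1) with $\Gamma\cup\{\alpha\}\subseteq TD$. By \eqref{e:split}, $\nb\alpha$ is the join of the $\nb\beta$ with $\beta\in TJ$ and $\beta\lift{\le}\alpha$. Part (1) applies to each such $\beta$.
\end{proof}

For finite $I$, $\Sigma\subseteq TI$ and $a\in L^I$, write
\[ \langle\Sigma,a\rangle=\bigcup_{\sigma\in\Sigma}[Ta(\sigma)]. \]
Every member of $K_L$ has this form. Consequently a fixed $z\in K_L$ can be absorbed by \emph{adding constant coordinates}: there are a finite $I_0$, a $c\in L^{I_0}$ and a $\Sigma_1\subseteq T(I+I_0)$ such that $z\cup\langle\Sigma,a\rangle=\langle\Sigma_1,(a,c)\rangle$ for all $a$.

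Call a downset $\cF\subseteq K_L$ \emph{inductive} if, for all $I$ and $\Sigma$, the set $\{a\in L^I\mid\langle\Sigma,a\rangle\in\cF\}$ is closed under directed joins. The next lemma treats finite and directed joins separately, in the spirit of the preframe methods of \citet{Ban} and \citet{JV}.

\begin{lemma}\label{l:ind}
Let $\cF$ be inductive, and let $\Gamma\subseteq TL$ be such that $[\Gamma_0]\in\cF$ for every finite $\Gamma_0\subseteq\Gamma$. Then $\cF$ contains every $v\in K_L$ with $e(v)\le\bv\nb\Gamma$.
\end{lemma}

\begin{proof}
Call $v\in K_L$ \emph{safe} if $v\cup[\Gamma_0]\in\cF$ for every finite $\Gamma_0\subseteq\Gamma$. The safe sets form a downset containing $\emptyset$. Let $S$ be the set of those $\alpha$ for which $v\cup[\alpha]$ is safe whenever $v$ is. Then $S$ is downward closed and includes $\Gamma$. Moreover $v\cup[S_0]$ is safe for every safe $v$ and finite $S_0\subseteq S$. By Lemma~\ref{l:sat} it is therefore enough to show that $S$ is saturated.

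Suppose that all lifted members of $\Phi$ lie in $S$, and let $v$ be safe. Put $I=\Base\Phi$. Let $k$ range over the maps that choose a finite subset $k(A)\subseteq A$ for each $A\in I$, and put $a^k_A=\bv k(A)$. The family $(a^k)$ is directed, and its join $a$ satisfies $Ta(\Phi)=T\bv(\Phi)$.

Let $S_k$ be the finite set of lifted members of $\Phi$ with base in $\bigcup_{A\in I}k(A)$. A prime filter containing $a^k_A$ contains a member of $k(A)$, so by lifting $[Ta^k(\Phi)]\subseteq[S_k]$. Hence $v\cup[\Gamma_0]\cup[Ta^k(\Phi)]\in\cF$ for all $k$ and all finite $\Gamma_0\subseteq\Gamma$. Adding constant coordinates and using that $\cF$ is inductive, we obtain $v\cup[\Gamma_0]\cup[Ta(\Phi)]\in\cF$. Thus $T\bv(\Phi)\in S$.
\end{proof}

\subsection{Generating the covers}\label{ss:cover}

\begin{definition}
The pair $(T,L)$ is \emph{admissible} if either $L$ is regular, or $L$ is $\theta$-regular and $T$ has finite fibres. A nonempty downset $G\subseteq\VT L$ is \emph{local} if $x\in G$ whenever $L$ has a cover $U$ with $x\wedge\nb\gamma\in G$ for all $\gamma\in TU$.
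\end{definition}

\begin{lemma}\label{l:reg}
If $L$ is regular and $G$ is a local downset with $\bv G=1$, then $1\in G$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $\alpha\in TL$ such that $\nb\beta\in G$ for all $\beta\lift{\prec}\alpha$. It is downward closed, and it contains every $\alpha$ with $\nb\alpha\in G$. So $\bv\nb S=1$.

We show that $S$ is saturated. Suppose that all lifted members of $\Phi$ lie in $S$, and let $\beta\lift{\prec}T\bv(\Phi)$. Then $\beta\lift{R}\Phi$ for the finite relation
\[ R=\{(b,A)\in\Base\beta\times\Base\Phi\mid b\prec\bv A\}. \]
By regularity, each $(b,A)\in R$ gives a cover $\{b^*\}\cup\{c\mid c\prec a\text{ for some }a\in A\}$ of $L$. Let $U$ be a common refinement of these covers. For $u\in U$ we have
\[ u\between b\text{ and }b\mathrel{R}A\quad\Longrightarrow\quad u\prec a\text{ for some }a\in A. \]
Let $\gamma\in TU$ with $\nb\gamma\between\nb\beta$. Then $\gamma\lift{\between}\beta\lift{R}\Phi$ by Lemma~\ref{l:basic}(2). Lifting the displayed implication gives a $\delta$ with $\gamma\lift{\prec}\delta\lift{\in}\Phi$. As $\delta\in S$, we get $\nb\gamma\in G$. So $\nb\beta\wedge\nb\gamma\in G$ for every $\gamma\in TU$, and $\nb\beta\in G$ by locality. Thus $T\bv(\Phi)\in S$.

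By Lemma~\ref{l:sat}, $S=TL$. Every $\gamma\in T\{1\}$ satisfies $\gamma\lift{\prec}\gamma$, so $\nb\gamma\in G$. Locality, applied to the cover $\{1\}$, gives $1\in G$.
\end{proof}

\begin{lemma}\label{l:theta}
If $L$ is $\theta$-regular, $T$ has finite fibres, and $G$ is a local downset with $\bv G=1$, then $1\in G$.
\end{lemma}

\begin{proof}
In \eqref{e:types}, $G\cap{\downarrow}u_t$ is a local downset of $V_{T_t}L$ with join $u_t$. If all $u_t$ lie in $G$, then so does $1$. We may therefore assume that $T$ preserves finite sets. Consider the downset
\[ \cF=\{v\in K_L\mid e(z)^*\in G\text{ for all }z\in K_L\text{ with }z\cup v=\top\}, \]
and put $\Gamma=\{\alpha\mid\nb\alpha\in G\}$. We verify the hypotheses of Lemma~\ref{l:ind}. That lemma then gives $\top\in\cF$, and taking $z=\emptyset$ yields $1\in G$.

\smallskip
\emph{Claim 1. If $\Gamma_0\subseteq\Gamma$ is finite, then $[\Gamma_0]\in\cF$.}

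Let $\Delta$ be finite with $[\Delta]\cup[\Gamma_0]=\top$. Choose $D$ and $J$ as in Lemma~\ref{l:finite}, with $\Delta\cup\Gamma_0\subseteq TD$. Then $J$ is a cover of $L$, and each $\beta\in TJ$ lies below a member of $\Delta$ or of $\Gamma_0$. In both cases $e([\Delta])^*\wedge\nb\beta\in G$. Hence $e([\Delta])^*\in G$.

\smallskip
\emph{Claim 2. $\cF$ is inductive.}

Let $a$ be the join of a directed family $(a^k)$ with all $\langle\Sigma,a^k\rangle\in\cF$, and let $z\cup\langle\Sigma,a\rangle=\top$. Adding constant coordinates, we get a finite $I_1$, a set $\Sigma_1\subseteq TI_1$, and a directed family $(b^k)$ in $L^{I_1}$ with join $b$, such that
\[ \langle\Sigma_1,b^k\rangle=z\cup\langle\Sigma,a^k\rangle,\qquad\langle\Sigma_1,b\rangle=\top. \]
Call $H\subseteq I_1$ \emph{full} if $\bv_{i\in H}b_i=1$. For each full $H$, the elements $\bv_{i\in H}b^k_i$ form a directed cover. Apply $\theta$-regularity to these finitely many covers and take a common refinement. This gives a cover $U$ such that each $u\in U$ satisfies, for some $k$, $u\prec\bv_{i\in H}b^k_i$ for all full $H$.

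Fix $\gamma\in TU$ and put $r=(\bv\Base\gamma)^*$. As $\Base\gamma$ is finite, there is a $k$ with
\begin{equation}\label{e:shrink}
r\vee\bv_{i\in H}b^k_i=1\qquad\text{for all full }H.
\end{equation}
Let $\Delta=\{\delta\in T\{r,1\}\mid r\in\Base\delta\}$. We show that $[\Delta]\cup\langle\Sigma_1,b^k\rangle=\top$.

Take $\xi\in T\Spec L$. Suppose first that some member of $\Base\xi$ contains $r$. Send the members containing $r$ to $r$, and the others to $1$. The image $\delta$ of $\xi$ lies in $\Delta$, and $\xi\in[\delta]$.

Suppose next that no $p\in\Base\xi$ contains $r$. By \eqref{e:shrink} and primeness, the set $H_p=\{i\mid b^k_i\notin p\}$ is not full. So there is a prime filter $s(p)$ omitting $\bv_{i\in H_p}b_i$. Then $b_i\in s(p)$ implies $b^k_i\in p$. We have $Ts(\xi)\in[Tb(\sigma)]$ for some $\sigma\in\Sigma_1$, and lifting gives $\xi\in[Tb^k(\sigma)]$.

Since $\langle\Sigma,a^k\rangle\in\cF$, it follows that $e(z\cup[\Delta])^*\in G$. The element $r$ meets no member of $\Base\gamma$, so $\nb\gamma\wedge e([\Delta])=0$ by Lemma~\ref{l:basic}(2) and Fact~\ref{f:lift}(2). Therefore $e(z)^*\wedge\nb\gamma\le e(z\cup[\Delta])^*$ lies in $G$. This holds for every $\gamma\in TU$, so $e(z)^*\in G$.
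\end{proof}

A class $\cK$ of covers of a frame is \emph{closed under composition} if $\{1\}\in\cK$, and if $\{c\wedge d\mid c\in C,\ d\in D_c\}\in\cK$ whenever $C\in\cK$ and $D_c\in\cK$ for all $c\in C$.

\begin{theorem}\label{t:cover}
Let $(T,L)$ be admissible, and let $\cK$ be a class of covers of $\VT L$ that is closed under composition. If every lifted cover has a refinement in $\cK$, then every cover of $\VT L$ has a refinement in $\cK$.
\end{theorem}

\begin{proof}
Let $E$ be a cover. Let $G$ consist of those $x$ for which there is a $D\in\cK$ such that every nonzero $x\wedge d$, with $d\in D$, lies below a member of $E$. This is a downset including $E\cup\{0\}$.

Suppose that $x\wedge\nb\gamma\in G$ for all $\gamma\in TU$, and take a refinement $C\in\cK$ of $\nb TU$. For each $c\in C$, some $D_c\in\cK$ shows that $x\wedge c\in G$. The composite of $C$ and the $D_c$ shows that $x\in G$. So $G$ is local, and $1\in G$ by Lemma~\ref{l:reg} or Lemma~\ref{l:theta}.
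\end{proof}

\section{Preservation results}\label{s:pres}

We begin with a lemma that supplies converses and counterexamples. We then treat paracompactness in \S\ref{ss:para}, the size of subcovers in \S\ref{ss:kappa}, and functors with finite fibres in \S\ref{ss:fibres}.

\subsection{Reflecting covering properties}

\begin{lemma}\label{l:reflect}
Let $n\ge1$, and suppose that some $\tau\in Tn$ has base $n$. Given frames $L_0,\dots,L_{n-1}$, put $L=\prod_iL_i$ and $N=\bigotimes_iL_i$. If $\VT L$ is $\kappa$-compact, paracompact or ultraparacompact, then so is $N$.
\end{lemma}

\begin{proof}
We construct a frame homomorphism $\eps\colon\VT L\to N$ such that every cover of $N$ is refined by the image of a cover of $\VT L$. This suffices, since homomorphisms preserve covers, local finiteness and disjointness.

Let $g_i$ be the composite $L\to L_i\to N$. For $c\in L^n$ put $g(c)=\bw_ig_i(c_i)$, and define
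\[ \eps(\nb\alpha)=\bv\{g(c)\mid c\in L^n,\ Tc(\tau)\lift{\le}\alpha\}. \]
This respects $(\nb1)$. For $(\nb2')$, suppose that $Tc^\gamma(\tau)\lift{\le}\gamma$ for each $\gamma\in\Gamma$, and let $c$ be the pointwise meet of the $c^\gamma$. Then $Tc(\tau)$ is a lower bound of $\Gamma$, and $\bw_\gamma g(c^\gamma)=g(c)\le\eps(\nb\,Tc(\tau))$.

For $(\nb3)$, let $Tc(\tau)\lift{\le}T\bv(\Phi)$. Put $R=\{(i,A)\in n\times\Base\Phi\mid c_i\le\bv A\}$, and take $\rho\in TR$ projecting to $\tau$ and $\Phi$. For each $s\colon R\to L$ with $s(i,A)\in A$, put $c^s_i=\bw\{s(i,A)\mid(i,A)\in R\}$. Distributivity gives $g(c)\le\bv_sg(c^s)$, and lifting gives $Tc^s(\tau)\lift{\le}Ts(\rho)\lift{\in}\Phi$. So $\eps$ is well defined.

For $a\in L$ put
\[ \Diamond a=\bv\{\nb\alpha\mid b\le a\text{ for some }b\in\Base\alpha\}. \]
The map $\Diamond$ preserves joins. Indeed, let $b\in\Base\alpha$ with $b\le\bv A$. Apply \eqref{e:split}, splitting $b$ into the elements $b\wedge a$ for $a\in A$ and leaving the rest of $\Base\alpha$ unchanged. Every resulting $\beta$ has some $b\wedge a$ in its base.

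Identify $L_i$ with the set of elements of $L$ that vanish outside coordinate $i$, and let $1_i$ be its top. For $a\in L_i$ we have $\eps(\Diamond a)\le g_i(a)$. For if $Tc(\tau)\lift{\le}\alpha$ and some member of $\Base\alpha$ lies below $a$, then $c_j\le a$ for some $j$. So $g(c)\le g_j(a)$, and this is $0$ unless $j=i$. Hence the join-preserving map
\[ h\colon N\to\VT L,\qquad h(a_0\otimes\dots\otimes a_{n-1})=\bw_i\Diamond a_i, \]
satisfies $\eps h(x)\le x$ for all $x$.

Finally let $C$ be a cover of $N$. Put $U=\{1_0,\dots,1_{n-1}\}$ and $\Delta=\{\gamma\in TU\mid\Base\gamma\ne U\}$. For $\gamma\in TU\setminus\Delta$ we have $\nb\gamma\le h(1)$, so $h[C]\cup\nb\Delta$ is a cover. If $\gamma\in\Delta$ omits $1_i$ and $Tc(\tau)\lift{\le}\gamma$, then $c_i\le1_j$ for some $j\ne i$, because $i\in\Base\tau$. Thus $g(c)=0$, and $\eps(\nb\gamma)=0$. So the image of this cover refines $C$.
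\end{proof}

\subsection{Paracompactness}\label{ss:para}
The lift of a locally finite cover need not be locally finite. We therefore lift star-refinements, and use the following point-free form of the argument of \citet{Stone}.

\begin{lemma}\label{l:stone}
Let $C_0,C_1,\dots$ be covers of a frame such that $C_{n+1}$ star-refines $C_n$ for each $n$. Then $C_0$ has a $\sigma$-locally finite refinement.
\end{lemma}

\begin{proof}
The map $y\mapsto C_ny$ preserves joins, so for each $x$ there is a largest $x^{(n)}$ with $C_nx^{(n)}\le x$. From $C_{n+1}C_{n+1}y\le C_ny$ we get $C_{n+1}x^{(n)}\le x^{(n+1)}$. Well-order $C_0$ as $(x_i)$, and put
\[ v_{i,n}=x_i^{(n)}\wedge\bigl(\bv_{j<i}x_j^{(n+1)}\bigr)^*\le x_i. \]
A member of $C_{n+1}$ that meets $v_{j,n}$ lies below $x_j^{(n+1)}$, and so meets no $v_{i,n}$ with $i>j$. Hence, for fixed $n$, the $v_{i,n}$ form a locally finite set.

Since $y\prec C_{n+2}y$ for all $y$, we have $x_i^{(n)}\le v_{i,n}\vee\bv_{j<i}x_j^{(n+2)}$. By induction on $i$, every $x_i^{(n)}$ lies below $\bv_{j,m}v_{j,m}$. The $x_i^{(1)}$ form a cover because $C_1$ star-refines $C_0$. So the $v_{i,n}$ form a cover.
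\end{proof}

\begin{theorem}\label{t:para}
Let $L$ be a frame.
\begin{enumerate}
\item If $L$ is regular and paracompact, then so is $\VT L$.
\item If $L$ is regular and ultraparacompact, then so is $\VT L$.
\item If $L$ is paracompact and $T$ has finite fibres, then $\VT L$ is paracompact.
\end{enumerate}
Conversely, if $T$ is not constant and $\VT L$ is paracompact or ultraparacompact, then so is $L$.
\end{theorem}

\begin{proof}
Partitions are closed under composition. Next, let $C$ and $D_c$ ($c\in C$) be locally finite sets, and let $W$ be a witness for $C$. For $w\in W$, let $W_w$ be a common witness for the finitely many $D_c$ with $c\between w$. Then $\{w\wedge w'\mid w\in W,\ w'\in W_w\}$ is a witness for $\{c\wedge d\mid c\in C,\ d\in D_c\}$. It follows that the locally finite covers are closed under composition, and so are the $\sigma$-locally finite covers. By Theorem~\ref{t:cover} we need only refine a lifted cover $\nb TU$.

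(1) By Fact~\ref{f:para} there are covers $U=U_0,U_1,\dots$ and maps $s_n\colon U_{n+1}\to U_n$ such that $u'\between u$ implies $u'\le s_n(u)$, for $u,u'\in U_{n+1}$. If $\gamma,\gamma'\in TU_{n+1}$ and $\nb\gamma'\between\nb\gamma$, then $\gamma'\lift{\le}Ts_n(\gamma)$ by Lemma~\ref{l:basic}(2) and lifting. So $\nb TU_{n+1}$ star-refines $\nb TU_n$, and $\nb TU$ has a $\sigma$-locally finite refinement by Lemma~\ref{l:stone}. Hence every cover of $\VT L$ has one. Since $\VT L$ is regular, Fact~\ref{f:para} applies.

(2) Refine $U$ by a partition and use Fact~\ref{f:VT}(3).

(3) The pair $(T,L)$ is admissible, since $L$ is $\theta$-regular. We may assume that $U$ is locally finite, with witness $W$. For $\gamma\in TW$, let $U_\gamma$ be the finite set of members of $U$ that meet some member of $\Base\gamma$. If $\alpha\in TU$ and $\nb\alpha\between\nb\gamma$, then $\alpha$ lies in $TU_\gamma$ and has the type of $\gamma$. There are finitely many such $\alpha$. So $\nb TW$ is a witness for $\nb TU$.

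The converse is Lemma~\ref{l:reflect} with $n=1$.
\end{proof}

\subsection{The size of subcovers}\label{ss:kappa}

\begin{lemma}\label{l:lower}
If $L$ is infinite and regular and $\VT L$ is $\kappa$-compact, then $|Tn|<\kappa$ for all finite $n$.
\end{lemma}

\begin{proof}
The Boolean algebra $\{a\mid a=a^{**}\}$ generates $L$ under joins, so it is infinite. Hence $L$ has pairwise disjoint nonzero elements $a_0,\dots,a_{n-1}$. Choose $0\ne b_i\prec a_i$. Then $U=\{a_0,\dots,a_{n-1},\bw_ib_i^*\}$ is a cover, and $a_i$ is its only member that meets $b_i$.

Let $\xi\in Tn$. By Lemma~\ref{l:basic}(1,2), $\nb\,Tb(\xi)$ is nonzero, and it meets $\nb\gamma$, for $\gamma\in TU$, only if $\gamma=Ta(\xi)$. So the elements $\nb\,Ta(\xi)$ are pairwise distinct, and every subcover of $\nb TU$ contains them all.
\end{proof}

\begin{theorem}\label{t:kappa}
Let $(T,L)$ be admissible and let $\kappa$ be an infinite regular cardinal. If $L$ is $\kappa$-compact and $|Tn|<\kappa$ for all finite $n$, then $\VT L$ is $\kappa$-compact. If $T$ is not constant and $L$ is infinite, then the converse holds, and
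\[ \ell(\VT L)=\ell(L)\cdot|T\omega|. \]
\end{theorem}

\begin{proof}
As $\kappa$ is regular, the covers of size less than $\kappa$ are closed under composition. If $|U|<\kappa$, then $|TU|<\kappa$, because $TU$ is the union of the sets $TF$ with $F\subseteq U$ finite. So Theorem~\ref{t:cover} gives the first statement.

Conversely, let $\VT L$ be $\kappa$-compact. Then so is $L$, by Lemma~\ref{l:reflect}. If $L$ is regular, Lemma~\ref{l:lower} bounds $|Tn|$. If $T$ has finite fibres, it suffices to see that $|T1|<\kappa$, and this holds because the $u_t$ in \eqref{e:types} are nonzero and form a partition. The formula follows by taking $\kappa=\lambda^+$ for infinite $\lambda$.
\end{proof}

We now show that the separation hypothesis on $L$ cannot be omitted. The example uses the fact that disjoint dense subspaces still intersect as sublocales \citep{Isbell}.

\begin{lemma}\label{l:example}
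For every infinite cardinal $\kappa$ there are $\sigma$-compact Hausdorff spaces $X$ and $Y$ such that $\cO X\otimes\cO Y$ is not $\kappa$-compact.
\end{lemma}

\begin{proof}
Let $Y=\mathbb Q+\sqrt2\subseteq\mathbb R$, and let $\kappa_\infty=\kappa\cup\{\infty\}$ be the one-point compactification of the discrete space $\kappa$. Give $X=\mathbb Q\times\kappa_\infty$ the topology generated by the product topology and the sets
\[ W_q=(\mathbb Q\times\kappa)\cup\{(q,\infty)\}\qquad(q\in\mathbb Q). \]
This space is Hausdorff. Each $\{q\}\times\kappa_\infty$ keeps its compact topology, so $X$ is $\sigma$-compact. Let $\pi\colon X\to\mathbb R$ be the projection. In $\cO X\otimes\cO Y$ put
\begin{align*}
o&=\bv\{\pi^{-1}(I)\otimes(J\cap Y)\mid I,J\subseteq\mathbb R\text{ open and disjoint}\},\\
w_\iota&=(\mathbb Q\times\{\iota\})\otimes Y\qquad(\iota<\kappa).
\end{align*}
These elements form a cover. Indeed, fix $q\in\mathbb Q$, and let $J$ be open with $q\notin\overline J$. Then $W_q\subseteq\pi^{-1}(\mathbb R\setminus\overline J)\cup(\mathbb Q\times\kappa)$, so $W_q\otimes(J\cap Y)\le o\vee\bv_\iota w_\iota$. These sets $J$ cover $Y$ because $q\notin Y$, and the $W_q$ cover $X$.

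No $w_\iota$ can be omitted. To see this, let $B$ be the frame of regular open subsets of $\mathbb R$. For a dense subspace $Z\subseteq\mathbb R$, taking the interior of the closure in $\mathbb R$ is a frame homomorphism $\cO Z\to B$. We thus obtain homomorphisms $\cO X\to\cO(\mathbb Q\times\{\iota\})\cong\cO\mathbb Q\to B$ and $\cO Y\to B$. The induced homomorphism $\cO X\otimes\cO Y\to B$ sends $w_\iota$ to $1$, and it sends $o$ and all other $w_{\iota'}$ to $0$.
\end{proof}

For affine $T=A+B\times\mathrm{Id}$, formula \eqref{e:types} gives $\VT L\cong PA\times L^B$, whose covers can be read off from those of $L$. The next theorem deals with all other functors.

\begin{theorem}\label{t:class}
Let $T$ be non-affine and let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item $\VT$ preserves $\kappa$-compactness of regular frames if and only if $\kappa$ is regular and $|Tn|<\kappa$ for all finite $n$.
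\item $\VT$ preserves $\kappa$-compactness of all frames if and only if, in addition, $\kappa=\omega$.
\item There is a $\sigma$-compact Hausdorff space $Z$ such that $\VT\cO Z$ is not $\kappa$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
For (3), take $Z=X+Y$ with $X$ and $Y$ as in Lemma~\ref{l:example}, and apply Lemma~\ref{l:reflect} with $n=2$.

The conditions in (1) and (2) are sufficient by Theorem~\ref{t:kappa}; for (2), recall that compact frames are $\theta$-regular. The bound on $|Tn|$ is necessary by Lemma~\ref{l:lower}, applied to the Cantor space. Uncountable $\kappa$ is excluded in (2) by (3).

It remains to exclude singular $\kappa$ in (1). Let $\mu<\kappa$ be its cofinality. Let $X=\kappa\cup\{\infty\}$, where the points of $\kappa$ are isolated and the neighbourhoods of $\infty$ are the sets containing it whose complement has size less than $\kappa$. Then $\cO X\times P\mu$ is regular and $\kappa$-compact. For each infinite $\lambda<\kappa$, the frame $\cO X$ has a partition of size $\lambda$. Hence $\cO X\otimes P\mu\cong(\cO X)^\mu$ has a partition of size $\kappa$. By Lemma~\ref{l:reflect}, $\VT(\cO X\times P\mu)$ is not $\kappa$-compact.
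\end{proof}

\subsection{Proper maps, local compactness and spatiality}\label{ss:fibres}

\begin{lemma}\label{l:proper}
If $T$ has finite fibres and $f\colon M\to L$ is a proper frame homomorphism, then $F=\VT f$ is proper.
\end{lemma}

\begin{proof}
A product of proper homomorphisms is proper. So by \eqref{e:types} we may assume that $T$ preserves finite sets. Define $\varphi\colon\Spec L\to\Spec M$ by $\varphi(p)=f^{-1}[p]$. By lifting, $(T\varphi)^{-1}[\delta]=[Tf(\delta)]$ for $\delta\in TM$. For $v\in K_L$ put
\[ \forall v=\{\zeta\in T\Spec M\mid(T\varphi)^{-1}\{\zeta\}\subseteq v\}. \]

\emph{Claim 1. Let $q\in\Spec M$ and $a\in L$. Some $p\in\varphi^{-1}\{q\}$ omits $a$ if and only if $f_*(a)\notin q$.}

If $f_*(a)\in q=\varphi(p)$, then $a\ge ff_*(a)\in p$. Conversely, let $f_*(a)\notin q$. There are no $c\in q$ and $b\notin q$ with $f(c)\le a\vee f(b)$, since this would give $c\le f_*(a)\vee b$. So some prime filter includes $f[q]$ and is disjoint from $\{a\}\cup f[M\setminus q]$.

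\smallskip
\emph{Claim 2. For finite $I$ and $\Sigma\subseteq TI$ we have $\forall\langle\Sigma,a\rangle\in K_M$ for all $a\in L^I$, and the map $a\mapsto e(\forall\langle\Sigma,a\rangle)$ preserves directed joins.}

Consider the sets
\begin{align*}
Z&=\{\eta\in TPI\mid\text{no }\sigma\in\Sigma\text{ satisfies }\sigma\lift{\notin}\eta\},\\
\Sigma'&=\{\chi\in TPPI\mid\text{no }\eta\in Z\text{ satisfies }\eta\lift{\notin}\chi\}.
\end{align*}
Both are upward closed for $\lift{\subseteq}$, and neither depends on $a$. For $H\subseteq I$, $p\in\Spec L$ and $q\in\Spec M$, put
\[ b_H=f_*(\bv_{i\in H}a_i),\qquad\nu(p)=\{i\mid a_i\notin p\},\qquad\mu(q)=\{H\mid b_H\in q\}. \]
By lifting, $\xi\notin\langle\Sigma,a\rangle$ if and only if $T\nu(\xi)\in Z$. Hence $\zeta\notin\forall\langle\Sigma,a\rangle$ if and only if there are $\eta\in Z$ and $\xi$ with $T\varphi(\xi)=\zeta$ and $\eta\lift{\subseteq}T\nu(\xi)$. By Claim~1, there is a $p$ with $\varphi(p)=q$ and $H\subseteq\nu(p)$ if and only if $H\notin\mu(q)$. Lifting this equivalence gives
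\[ \forall\langle\Sigma,a\rangle=(T\mu)^{-1}\Sigma'. \]
Define $a'\in M^{PPI}$ by $a'_{\mathcal H}=\bw_{H\in\mathcal H}b_H$. Then $a'_{\mathcal H}\in q$ if and only if $\mathcal H\subseteq\mu(q)$, so that $[Ta'(\chi)]=\{\zeta\mid\chi\lift{\subseteq}T\mu(\zeta)\}$. As $\Sigma'$ is upward closed, we get $\forall\langle\Sigma,a\rangle=\langle\Sigma',a'\rangle$. The map $a\mapsto a'$ preserves directed joins because $f_*$ does. Lemma~\ref{l:basic}(3) now proves the claim.

\smallskip
Let $D\subseteq\VT L$ be directed, let $y\in\VT M$, and put $w=y\vee\bv_{d\in D}F_*(d)$. Both conditions for properness follow from the equation $F_*(\bv D\vee F(y))=w$, in which $\ge$ is clear. By Claim~2, the downset $\cF=\{v\in K_L\mid e(\forall v)\le w\}$ is inductive. Put
\[ \Gamma=\{\alpha\mid\nb\alpha\le d\text{ for some }d\in D\}\cup\{Tf(\gamma)\mid\nb\gamma\le y\}, \]
so that $\bv\nb\Gamma=\bv D\vee F(y)$.

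For finite $\Gamma_0\subseteq\Gamma$ we can write $[\Gamma_0]=v\cup(T\varphi)^{-1}z$, where $v\in K_L$ and $z\in K_M$ satisfy $e(v)\le d\in D$ and $e(z)\le y$. Then $\forall[\Gamma_0]=(\forall v)\cup z$. Also $F(e(\forall v))=e((T\varphi)^{-1}\forall v)\le e(v)$, so $e(\forall v)\le F_*(d)$. Hence $[\Gamma_0]\in\cF$.

Now suppose $F(\nb\delta)\le\bv D\vee F(y)$. Lemma~\ref{l:ind} gives $[Tf(\delta)]\in\cF$. Since $[\delta]\subseteq\forall[Tf(\delta)]$, we conclude that $\nb\delta\le w$, as required.
\end{proof}

\begin{lemma}\label{l:lc}
If $T$ has finite fibres and $L$ is locally compact, then so is $\VT L$.
\end{lemma}

\begin{proof}
By \eqref{e:split}, $\nb\alpha$ is the join of the $\nb\beta$ with $\beta\lift{\ll}\alpha$. We show that these are way below $\nb\alpha$. Given an ideal $\mathcal I$ of $\VT L$, put
\[ S=\{\alpha\mid\nb\beta\in\mathcal I\text{ for all }\beta\lift{\ll}\alpha\}. \]
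This set is downward closed, and $\bv\mathcal I\le\bv\nb S$. By Lemma~\ref{l:sat} it suffices to prove that $S$ is saturated.

Suppose that all lifted members of $\Phi$ lie in $S$, and let $\beta\lift{\ll}T\bv(\Phi)$. Put $I=\{(b,A)\in\Base\beta\times\Base\Phi\mid b\ll\bv A\}$, and take $\rho\in TI$ projecting to $\beta$ and $\Phi$. For $(b,A)\in I$ choose a finite set $h(b,A)$ with $b\le\bv h(b,A)$, each member of which is way below a member of $A$. By \eqref{e:split},
\[ \nb\beta\le\bv\{\nb\gamma\mid\gamma\lift{\in}Th(\rho)\}. \]
These $\gamma$ all have the same type, and their bases lie in one finite set. So there are finitely many of them. By lifting, each satisfies $\gamma\lift{\ll}\delta\lift{\in}\Phi$ for some $\delta$, whence $\nb\gamma\in\mathcal I$. Thus $\nb\beta\in\mathcal I$.
\end{proof}

The next proof adapts the familiar example of the locale of injections $\omega_1\to\omega$, which is nontrivial but has no points.

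\begin{lemma}\label{l:spatial}
If $T$ does not have finite fibres, then $\VT\cO(2^{\omega_1})$ is not spatial.
\end{lemma}

\begin{proof}
Choose a finite $n$ and a countably infinite set $\Xi\subseteq Tn$ of elements of one type $t$. Enlarging $n$ to a power of $2$, we may work with $L=\cO(n^{\omega_1})$.

For finite $F\subseteq\omega_1$, let $c_F\colon n^F\to L$ send a tuple to its cylinder set. For $\xi\in T(n^F)$ put $x_\xi=\nb\,Tc_F(\xi)$. For fixed $F$ these elements are nonzero and pairwise disjoint, and they form a cover $C_F$. For $F'\subseteq F$, let $\xi|F'$ be the image of $\xi$ in $T(n^{F'})$. Then $x_\xi\le x_{\xi|F'}$, and we say that $\xi$ \emph{extends} $\xi|F'$.

Call $\xi\in T(n^F)$ \emph{good} if it has type $t$ and the $\xi|\{i\}$, for $i\in F$, are pairwise distinct members of $\Xi$. There is a good element for $F=\emptyset$, and restrictions of good elements are good. A good $\xi$ has a good extension to any larger finite set. Indeed, to add one coordinate, pick an unused member of $\Xi$ and use that $T(n^F\times n)\to T(n^F)\times_{T1}Tn$ is onto.

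Let $E=\{x_\xi\mid\xi\text{ is not good}\}$. A point of $\VT L$ lies in exactly one member $x_{\xi_F}$ of each $C_F$, and the $\xi_F$ are compatible with restriction. If they were all good, then $i\mapsto\xi_{\{i\}}$ would be an injection $\omega_1\to\Xi$. So every point lies in $\bv E$, and it remains to show that $E$ is not a cover.

Let $\cK$ be the class of covers $C$ such that every good element has a good extension $\xi$ with $x_\xi$ below a member of $C$. This class is closed under composition and contains every $C_F$. By compactness, each cover of $L$ is refined by the cylinders over some $F$. So every lifted cover is refined by some $C_F$.

If $E$ were a cover, Theorem~\ref{t:cover} would give it a refinement in $\cK$. Then $x_\xi\le x_\zeta$ for some good $\xi\in T(n^F)$ and some $\zeta\in T(n^{F'})$ that is not good. Extend $\xi$ to a good $\xi'$ on $F\cup F'$. The nonzero element $x_{\xi'}$ lies below both $x_\zeta$ and $x_{\xi'|F'}$. Hence $\zeta=\xi'|F'$ is good, a contradiction.
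\end{proof}

\begin{theorem}\label{t:fibres}
The following are equivalent:
\begin{enumerate}
\item $T$ has finite fibres;
\item $\VT$ preserves paracompactness of arbitrary frames;
\item $\VT$ preserves proper homomorphisms;
\item $\VT$ preserves local compactness;
\item $\VT L$ is spatial for every compact regular frame $L$;
\item $\VT\cO(2^{\omega_1})$ is spatial.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2), (3) and (4), by Theorem~\ref{t:para} and Lemmas~\ref{l:proper} and~\ref{l:lc}. Next, (4) implies (5) because locally compact frames are spatial, and (6) is an instance of (5). By Lemma~\ref{l:spatial}, (6) implies (1). It remains to refute (2) and (3) when, for some finite $n$ and some $t$, the set $\Xi=T_tn$ is infinite.

For (2), let $L$ be the finite frame of those subsets of $n\cup\{*\}$ that are empty or contain $*$. Its join-irreducibles are $\{*\}$ and the pairwise incomparable sets $a_i=\{i,*\}$. The elements $x_\xi=\nb\,Ta(\xi)$, for $\xi\in Tn$, form a cover. By Lemma~\ref{l:basic}(4) they are completely join-prime and pairwise incomparable, so every refinement of this cover contains them all. Let $\delta\in T\{\{*\}\}$ have type $t$. Then $\nb\delta$ is nonzero and completely join-prime, and it lies below $x_\xi$ for all $\xi\in\Xi$. So every cover has a member that meets infinitely many $x_\xi$. Hence $\VT L$ is not paracompact.

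For (3), consider the proper homomorphism $f\colon\{0<1\}\to Pn$. The element $u_t$ of $\VT\{0<1\}$ is compact by Lemma~\ref{l:basic}(4). Its image under $\VT f$ is the join of the elements $\nb\,Ts(\xi)$, for $\xi\in\Xi$, where $s(i)=\{i\}$. These are nonzero and pairwise disjoint, so the image is not compact. Therefore $(\VT f)_*$ does not preserve directed joins.
\end{proof}

\section{Future work}\label{s:future}

\subsection*{Infinite fibres without regularity}
We do not know whether Theorem~\ref{t:cover} holds for all $\theta$-regular frames when $T$ has an infinite fibre. Theorem~\ref{t:fibres} shows that paracompactness is lost in this situation, but the Lindel\"of property might survive. A test case is whether $\VT L$ is Lindel\"of for every compact $L$ when $T$ is the functor of finitely supported rational probability distributions.

\subsection*{Constructivity}
Our proofs use excluded middle, prime filters and well-orderings. Properness and local compactness are meaningful in any topos, and it would be interesting to have topos-valid versions of Lemmas~\ref{l:proper} and~\ref{l:lc}.

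\begin{thebibliography}{99}

\bibitem[Banaschewski(1988)]{Ban}
B.~Banaschewski. Another look at the localic Tychonoff theorem. \emph{Comment. Math. Univ. Carolin.} 29 (1988), 647--656.

\bibitem[Dowker and Strauss(1975)]{DS75}
C.~H. Dowker and D.~Strauss. Paracompact frames and closed maps. \emph{Symposia Math.} 16 (1975), 93--116.

\bibitem[Dowker and Strauss(1977)]{DS77}
C.~H. Dowker and D.~Strauss. Sums in the category of frames. \emph{Houston J. Math.} 3 (1977), 17--32.

\bibitem[Ginsburg and Isbell(1959)]{GI}
S.~Ginsburg and J.~R. Isbell. Some operators on uniform spaces. \emph{Trans. Amer. Math. Soc.} 93 (1959), 145--168.

\bibitem[Hohti(2002)]{Hohti}
A.~Hohti. Locales, the locally fine construction and formal spaces. arXiv:math/0208252, 2002.

\bibitem[Isbell(1972)]{Isbell}
J.~R. Isbell. Atomless parts of spaces. \emph{Math. Scand.} 31 (1972), 5--32.

\bibitem[Jankovi\'c(1985)]{Jankovic}
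D.~S. Jankovi\'c. $\theta$-regular spaces. \emph{Internat. J. Math. Math. Sci.} 8 (1985), 615--619.

\bibitem[Johnstone(1982)]{J82}
P.~T. Johnstone. \emph{Stone Spaces}. Cambridge University Press, 1982.

\bibitem[Johnstone(1985)]{J85}
P.~T. Johnstone. Vietoris locales and localic semilattices. In \emph{Continuous Lattices and their Applications}, Marcel Dekker, 1985, 155--180.

\bibitem[Johnstone and Vickers(1991)]{JV}
P.~T. Johnstone and S.~Vickers. Preframe presentations present. In \emph{Category Theory (Como, 1990)}, Lecture Notes in Math. 1488, Springer, 1991, 193--212.

\bibitem[Joyal and Tierney(1984)]{JT}
A.~Joyal and M.~Tierney. An extension of the Galois theory of Grothendieck. \emph{Mem. Amer. Math. Soc.} 51 (1984), no.~309.

\bibitem[Kov\'ar(1994)]{Kovar}
M.~M. Kov\'ar. On $\theta$-regular spaces. \emph{Internat. J. Math. Math. Sci.} 17 (1994), 687--692.

\bibitem[Pultr and \'Ulehla(1989)]{PU}
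A.~Pultr and J.~\'Ulehla. Notes on characterization of paracompact frames. \emph{Comment. Math. Univ. Carolin.} 30 (1989), 377--384.

\bibitem[Stone(1948)]{Stone}
A.~H. Stone. Paracompactness and product spaces. \emph{Bull. Amer. Math. Soc.} 54 (1948), 977--982.

\bibitem[Sun(1989)]{Sun}
S.-H. Sun. On paracompact locales and metric locales. \emph{Comment. Math. Univ. Carolin.} 30 (1989), 101--107.

\bibitem[Venema, Vickers and Vosmaer(2013)]{VVV}
Y.~Venema, S.~Vickers and J.~Vosmaer. Generalised powerlocales via relation lifting. \emph{Math. Structures Comput. Sci.} 23 (2013), 142--199. Section numbers refer to arXiv:1202.3264.

\bibitem[Vermeulen(1994)]{Vermeulen}
J.~J.~C. Vermeulen. Proper maps of locales. \emph{J. Pure Appl. Algebra} 92 (1994), 79--107.

\end{thebibliography}

\end{document}
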